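# Intersection Forms in All Lie Types: a Weyl Character Formula over the Witt Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias' conjecture, proved by Martin and Spencer, evaluates the intersection forms in the tensor product of an irreducible $U_q(\mathfrak{sl}_n)$-module with a fundamental one. Those forms have dimension one. We determine the isometry class, over $\mathbb Q(q+q^{-1})$, of the form on every multiplicity space of every tensor product of finite-dimensional irreducible modules, for every simple Lie algebra.

The classes are the structure constants of explicit symmetric polynomials with coefficients in the Witt ring. It follows that every intersection form and every cell form is stably diagonalisable by products of quantum integers. An example shows that "stably" cannot be omitted.

**Key words:** intersection forms, clasps, cell modules, Witt ring, double affine Hecke algebra

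## 1. Introduction

Morphisms between tensor products of $U_q(\mathfrak g)$-modules have adjoints. Each multiplicity space $\operatorname{Hom}(V_\nu,V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_s})$ therefore carries a symmetric bilinear form, given by $f^*\circ f'=\langle f,f'\rangle\,\mathrm{id}$. For two factors this is the *intersection form*, whose inverse supplies the coefficients of the triple clasp formula. For fundamental factors it is the form on a cell module. All these forms are defined over $\mathbb F=\mathbb Q(\delta)$, where $\delta=q+q^{-1}$.

The basic example is the Temperley–Lieb category. There the map $V_{n-1}\to V_n\otimes V_1$ has norm $[n+1]/[n]$, where $[n]=(q^n-q^{-n})/(q-q^{-1})$.

Elias [El] conjectured a similar product for $V_\lambda$ tensored with a fundamental module in type $A$. Martin and Spencer [MS] proved it and diagonalised the cell forms of type $A$ webs. Types $C_2$ and $G_2$ were treated in [Bo, BW]. Bodish and Wu ask for a version of the conjecture that allows multiplicities. They also record Kuperberg's conjecture that suitable Gram determinants are *round*, meaning products and quotients of quantum integers. We allow a sign.

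For general weights, the forms can be expressed through extremal projectors [Mu], and their determinants are related to dynamical Weyl groups [EV] and sum formulas [AK]. Neither gives the isometry class. Signatures have been computed for $\mathfrak{sl}_2$ [KL, DM], and the related Hodge numbers of KZ local systems for $\mathfrak{sl}_n$ [BFM].

In this paper we find the isometry class of all these forms, with no condition on the type, the weights or the multiplicity. A form is determined by its dimension and its Witt class, which we denote by $\kappa^\nu_{\lambda_1,\dots,\lambda_s}$. Definition 4.4 gives an explicit deformation $p_\lambda$ of the Weyl character, and Theorem 5.2 states that
$$p_{\lambda_1}\cdots p_{\lambda_s}=\sum_\nu \kappa^\nu_{\lambda_1,\dots,\lambda_s}\,p_\nu .$$
Elias' product is the minuscule Pieri rule for these polynomials. The theorem concerns forms over a field. It says nothing about integral lattices, and in dimension one it gives the norm of a generator up to a square.

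The strongest analogue of the type $A$ result would be an orthogonal basis with round norms in every multiplicity space. We prove that one exists after adding a diagonal form with round entries, and that in general none exists without this addition.

The proof deforms a highest weight to a generic point and follows the forms across the reducibility walls, as Vogan [Vo] and Yee [Ye] did for signatures. We match the resulting residues with those of Hecke operators, in the spirit of [GKV]. For integer parameters these are versions of the twisted Demazure–Lusztig operators of Koncki and Weber [KW]. Here the parameters are themselves quadratic forms.

Section 2 defines the forms, and Section 3 studies them at a generic point. Section 4 constructs the polynomials $p_\lambda$. Section 5 proves the formula and its consequences.

## 2. Real Modules

### 2.1. Weights and quadratic forms

Let $\mathfrak g$ have simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$, and root, weight and coweight lattices $Q,P,P^\vee$. Put $(\alpha,\alpha)=2d_\alpha$, with $d_\alpha=1$ for short roots. Every root is primitive in $Q$.

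The group $\hat W=P\rtimes W$, with translations $t_\eta$, acts on the lattice $\hat Q=Q\oplus\mathbb Z$ of affine functions $x\mapsto(x,\beta)+n$. The affine roots are the functions $\alpha+nd_\alpha$. The simple ones are $a_i=\alpha_i$ for $i\ge1$ and $a_0=\alpha_0+1$, where $-\alpha_0$ is the highest short root.

For a field $k\supseteq\mathbb F$, let $\mathcal W(k)$ be its Witt ring; see [La]. Write $\langle c\rangle$ for the class of a line of norm $c$, and put $\langle0\rangle=0$. Then
$$\langle c\rangle+\langle c'\rangle-\langle c+c'\rangle=\langle cc'(c+c')\rangle. \tag{2.1}$$
The symbols $\{c\}=1-\langle c\rangle$, for $c\ne0$, additively generate the ideal $I(k)$ of even-dimensional classes.

Springer's theorem gives $\mathcal W(k((h)))=\mathcal W(k)\oplus\langle h\rangle\mathcal W(k)$. A class is *unramified* at a discrete valuation if its image over the completion lies in the first summand. By Milnor's exact sequence and induction on $r$, a class over $\mathbb F(\zeta_1,\dots,\zeta_r)$ that is unramified along every prime divisor of $\mathbb A^r$ comes from $\mathcal W(\mathbb F)$.

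Suppose $q\notin k$, and denote by a bar the involution of $k(q)$ over $k$. A *point* $x$ over $k$ is a homomorphism $\beta\mapsto q^{(x,\beta)}$ from $Q$ to the elements of norm one in $k(q)$. Then $[b(x)]\in k$ for all $b\in\hat Q$. Weights are points, and $\hat W$ acts on points. We call $x$ *generic* if the $q^{(x,\alpha_i)}$ are algebraically independent over $\mathbb Q(q)$.

### 2.2. Intersection forms

We use the conventions of [Lu]. Thus $K_i$ acts in weight $x$ by $q^{(x,\alpha_i)}$, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
Let $\tau$ be the anti-involution with $\tau(K_i)=K_i$ and $\tau(E_i)=F_iK_i$. It respects $\Delta$.

The Casimir operator of [Lu, §6.1] has the shape $\Omega=\sum\tau(e)e'$ with $e,e'\in U^+$. It is the identity on singular vectors, and
$$\Omega F_i=F_iK_i\Omega K_i,\qquad K_i^{-1}E_i\Omega=K_i\Omega E_i. \tag{2.2}$$

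We consider modules $M$ over $k(q)$, of finite length in category $\mathcal O$, whose weights are points. They carry a nondegenerate symmetric $\tau$-contravariant form, and a bar-semilinear involution $\psi$ that preserves weights and commutes with all $E_i$ and $F_i$.

If $V$ is finite-dimensional, $V\otimes M$ has the product form and the involution $\Theta\circ(\psi\otimes\psi)$, where $\Theta$ is the quasi-$R$-matrix. This construction is associative [Lu, §§4.1–4.2, 27.3].

Let $M(x)$ and $L(x)$ be the Verma and simple modules of highest weight $x-\rho$. Their highest weight vector $v_+$ is fixed by $\psi$ and has norm one. Put $V_\lambda=L(\lambda+\rho)$ for dominant $\lambda$.

**Definition 2.1.** The module $M$ is *real* if the identity
$$\overline{(\psi v,\psi v')}=(\Omega v,v') \tag{2.3}$$
holds on $V_\mu\otimes M$ for every dominant $\mu$.

**Lemma 2.2.** *Every $L(x)$ is real.*

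*Proof.* Suppose (2.3) holds on a finite-dimensional module $V$. By (2.2), each side of (2.3) is a bilinear form on $V\otimes L(x)$ for which $F_i$ is left and right adjoint to $K_iE_i$. The subspace $V\otimes v_+$ is stable under the $E_i$ and $K_i$, and generates under the $F_i$. Such a form is therefore determined by its restriction to $V\otimes v_+$.

On this subspace $\psi$, the form and the $E_i$ agree with those of $V$. So does $(\Omega v,v')=\sum(e'v,ev')$. Hence (2.3) holds on $V\otimes L(x)$. Apply this first with $V$ trivial and then with $V=V_\mu$. ∎

On $\psi$-fixed singular vectors, (2.3) says that the form takes values in $k$.

**Definition 2.3.** The class $\kappa^\nu_{\lambda_1,\dots,\lambda_s}\in\mathcal W(\mathbb F)$ is that of the form on the $\psi$-fixed singular vectors of weight $\nu$ in $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_s}$.

This is the form of the introduction, with $f$ replaced by $f(v_+)$. From now on $V$ denotes such a tensor product. It is an orthogonal sum of modules $V_\nu$ with forms rescaled by elements of $\mathbb F^\times$. Hence $V\otimes-$ preserves real modules.

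If $x$ is generic, the $M(x+\eta)$ with $\eta\in P$ are simple, and $V\otimes M(x)$ is an orthogonal sum of them. Let $\kappa_\eta(x)\in\mathcal W(k)$ be the class of the $\psi$-fixed singular vectors of weight $x+\eta-\rho$ in $V\otimes M(x)$. For $V=V_\mu$ we have $\kappa_\mu(x)=1$.

### 2.3. Characters

Let $x$ be a generic point over $k((h))$ whose reduction $x_0$ satisfies $q^{2b(x_0)}\ne-1$ for all $b\in\hat Q$. On modules with weights in $x_0+P$, the eigenvalues of $\Omega$ have the form $q^{2b(x_0)}$, so $1+\Omega$ is invertible. The same holds for weights in $x+P$, which we identify with their reductions.

For a real module $M$ of either kind, $\frac12((1+\Omega)v,v')$ is a nondegenerate symmetric form with bar-invariant values on the $\psi$-fixed part of each weight space. Let $\operatorname{ch}M$ be the formal character whose coefficients are these Witt classes.

The $\operatorname{ch}L(x_0+\eta)$ are unitriangular, so they freely span a $\mathcal W(k((h)))$-module $\mathcal M$. Put $\mathsf M_\eta=\operatorname{ch}M(x+\eta)$.

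**Lemma 2.4.** *There are linear operators $V*$ on $\mathcal M$ with $V*\operatorname{ch}M=\operatorname{ch}(V\otimes M)$ for all real $M$ with weights in $x_0+P$. If $\operatorname{gr}_j$ denotes the $j$-th Jantzen layer, then*
$$\mathsf M_\eta=\sum_j\langle h^j\rangle\operatorname{ch}\operatorname{gr}_jM(x+\eta)\in\mathcal M,\qquad V*\mathsf M_\eta=\sum_{\eta'}\kappa_{\eta'}(x+\eta)\,\mathsf M_{\eta+\eta'}. \tag{2.4}$$

*Proof.* The socle of a nonzero real module $M$ contains a $\psi$-fixed singular vector, which generates a simple submodule $N$. If $N$ is nondegenerate, split it off. Otherwise it is isotropic, and replacing $M$ by $N^\perp/N$ changes neither $\operatorname{ch}M$ nor $\operatorname{ch}(V\otimes M)$. Here orthogonal complements for our two forms agree, because $\Omega$ preserves submodules.

By induction on length, there are $c_y\in\mathcal W(k)$ with
$$\operatorname{ch}M=\sum c_y\operatorname{ch}L(y),\qquad \operatorname{ch}(V\otimes M)=\sum c_y\operatorname{ch}(V\otimes L(y)).$$
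This defines $V*$.

The Jantzen layers inherit (2.3), and their formation commutes with $V\otimes-$. Since $1+\Omega$ is an automorphism of the lattices involved, the two forms have the same Jantzen filtration. Diagonalising over $k[[h]]$ gives the first formula and its analogue for $V\otimes M(x+\eta)$. Thus $V*\mathsf M_\eta=\operatorname{ch}(V\otimes M(x+\eta))$, which is the second formula. ∎

## 3. Generic Intersection Forms

Let $\mathcal K=\mathbb F(\zeta_1,\dots,\zeta_r)$, and define the *universal point* $x$ over $\mathcal K$ by
$$z_i=q^{(x,\alpha_i)}=\frac{1+(q-q^{-1})\zeta_i}{1-(q-q^{-1})\zeta_i}.$$
Every generic point is obtained from it by extending scalars. We abbreviate $[b(x)]$ to $[b]$.

A *wall* is the valuation of $\mathcal K$ defined by a hypersurface $q^{a(x)}=\varepsilon$, where $a$ is an affine root and $\varepsilon=\pm1$. This hypersurface is irreducible over $\mathbb Q(q)$. The element $h=[a][a+1]$ is a uniformiser, and $[b]$ is a unit for $b\notin\mathbb Za$. The group $W$ permutes the walls.

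We use the quantum Shapovalov determinant [DK, §1.9]. In our normalisation, the determinant of the form on $M(x)$ in weight $x-\rho-\beta$ is a nonzero element of $\mathbb Q(q)$ times
$$\prod_{\alpha>0}\prod_{n\ge1}\bigl(1-q^{-2((x,\alpha)-nd_\alpha)}\bigr)^{\operatorname{Par}(\beta-n\alpha)}, \tag{3.1}$$
where $\operatorname{Par}$ is Kostant's partition function.

**Lemma 3.1.** *Each $\kappa_\eta(x)$ is unramified along every prime divisor of $\mathbb A^r$ that is not a wall.*

*Proof.* Extend the valuation to $\mathcal K(q)$ so that all $z_i^{-1}$ are integral. The Shapovalov matrices have entries polynomial in the $z_i^{-2}$. By (3.1), the standard lattice in each $M(x+\eta)$ is unimodular. The lattice in $V\otimes M(x)$ is then unimodular too, and it is stable under the $F_i$.

Its lattices of singular vectors are unimodular, by descending induction on the weight. Indeed, those of higher weight generate a unimodular sublattice, whose orthogonal complement in the given weight is the next lattice of singular vectors.

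If the valuation has two extensions, then $\mathcal K$ and $\mathcal K(q)$ have the same completion and we are done. Otherwise the lattices are $\psi$-stable, and they descend because $\mathcal K(q)/\mathcal K$ is unramified. ∎

Now consider a wall with $a=\alpha_i-nd$, where $d=d_{\alpha_i}$. For $\eta\in P$ put
$$N=n+(\eta,\alpha_i^\vee),\qquad \eta'=\eta-N\alpha_i. \tag{3.2}$$
If $N\le0$, then $M(x+\eta)$ remains simple on the wall. If $N>0$, the vector $F_i^{(N)}v_+$ becomes singular, and its norm is
$$q^{-Na(x)}\prod_{j=1}^N\frac{[a+(N-j)d]}{[jd]}\equiv\frac h{[Nd]}\pmod{h^2}. \tag{3.3}$$
The Verma submodule it generates accounts for the whole valuation of (3.1). That submodule is therefore $\operatorname{gr}_1$, and the higher layers vanish.

**Lemma 3.2.** *Suppose $n\le0$. Then $\kappa_\eta(x)$ is unramified at this wall if $N\ge0$, and $\kappa_{\eta'}(x)+\langle h[Nd]\rangle\kappa_\eta(x)$ is unramified if $N>0$.*

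*Proof.* Apply Lemma 2.4 over the completion. For $N\le0$ we have $\mathsf M_\eta=\operatorname{ch}L(x_0+\eta)$. For $N>0$ we have
$$\mathsf M_\eta=\operatorname{ch}L(x_0+\eta)+\langle h[Nd]\rangle\operatorname{ch}L(x_0+\eta').$$
As $n\le0$, it follows that $\sum\kappa_\eta(x)\mathsf M_\eta=\operatorname{ch}(V\otimes L(x_0))$. The right side has unramified coefficients in the simple characters. Comparing coefficients gives the result. ∎

The next proof uses the construction of the dynamical Weyl group [EV].

**Lemma 3.3.** *We have $\kappa_{s_i\eta}(s_ix)=\bigl\langle[(x,\alpha_i)]\,[(x+\eta,\alpha_i)]\bigr\rangle\,\kappa_\eta(x)$.*

*Proof.* Write a singular vector of weight $x+\eta-\rho$ as $v=\sum_jv_j\otimes F_i^{(j)}v_+$, plus terms with other weights in the second factor. Since $M(x)$ is simple, taking the leading term $v_0$ is a bijection onto the $\eta$-weight space of $V$.

Put $b_j=(\eta,\alpha_i^\vee)+j$. Let $Av\in V\otimes M(s_ix)$ be the singular vector with leading term
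$$\sum_{j:\,b_j\ge0}q^{d(j+1)b_j}\prod_{l=0}^{j-1}\frac{[(x,\alpha_i)-ld]}{[(l+1)d]}\;F_i^{(b_j)}v_j.$$
The source and target of $A$ have equal dimension. It suffices to show that $A$ commutes with $\psi$ and that
$$(Av,Av')=\frac{[(x,\alpha_i)]}{[(x+\eta,\alpha_i)]}\,(v,v').$$
These are identities of rational functions, so we may check them on the walls $z_i=q^{nd}$ for all large $n$.

On such a wall $F_i^{(N)}v$ is singular, so it is orthogonal to the images of the $F_j$. These images span its weight space, because that weight does not occur in $V\otimes v_+$. So $F_i^{(N)}v$ lies in the radical $V\otimes M(s_ix_0)$, where $M(s_ix_0)$ is generated by $F_i^{(n)}v_+$. The expansion
$$\Delta F_i^{(N)}=\sum_{b+c=N}q^{-dbc}F_i^{(b)}\otimes K_i^{-b}F_i^{(c)}$$
shows that $F_i^{(N)}v=Av$. Hence $A$ commutes with $\psi$. Computing the form on $\operatorname{gr}_1$ in two ways from (3.3) gives $(v,v')/[Nd]=(Av,Av')/[nd]$. ∎

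## 4. Hecke Operators

### 4.1. Markings

A *marking* of a generic point over $k$ is a function $\phi:\hat Q\to\mathcal W(k)$ such that $\phi(1)=1$, the class $\phi(b)$ has odd dimension for $b\ne0$, and
$$\phi(a)+\phi(b)-\phi(a+b)=\langle[a][b][a+b]\rangle. \tag{4.1}$$
In particular $\phi$ is an odd function. The right side of (4.1) is the Maslov index of three lines in a plane. The group $\hat W$ acts on marked points by $u(x,\phi)=(ux,\phi\circ u^{-1})$.

**Lemma 4.1.** *Any choice of odd-dimensional classes $\phi(\alpha_1),\dots,\phi(\alpha_r)$ extends to a unique marking.*

*Proof.* Denote the right side of (4.1) by $m(a,b)$. For nonzero $a,b,c$, the matrix
$$\begin{pmatrix}\frac{[a+b]}{[a][b]}&\frac1{[b]}\\[2pt] \frac1{[b]}&\frac{[b+c]}{[b][c]}\end{pmatrix}$$
has determinant $[a+b+c]/([a][b][c])$. Compute the class of its nondegenerate part from either corner, noting that a zero corner makes it hyperbolic. This gives
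$$m(a,b)+m(a+b,c)=m(b,c)+m(a,b+c).$$
The same identity is trivial if $a$, $b$ or $c$ is zero.

So $m$ is a symmetric cocycle on a free abelian group. It is therefore the coboundary of a unique function with prescribed values on a basis. Modulo two, $\dim m$ is the coboundary of the indicator function of $\hat Q\setminus0$, which gives the parity condition. ∎

On positive integers all markings agree:
$$\phi(n)=n-\sum_{j=1}^{n-1}\langle[j][j+1]\rangle\in\mathcal W(\mathbb F). \tag{4.2}$$

### 4.2. The double affine Hecke algebra

Let $\mathbf i=\sqrt{-1}$. Take the Hecke algebra of $\hat W$ over $\mathbb Z[\mathbf i]$, with $T_i-T_i^{-1}=2\mathbf i$ for $0\le i\le r$. Let $Y^\eta$ be its Bernstein elements, so that $Y^\lambda=T_{t_\lambda}$ for dominant $\lambda$.

Form $\mathbb H$ by adjoining the group $\{X^\omega:\omega\in P^\vee\}$, with relations
$$T_iX^\omega-X^{s_i\omega}T_i=2\mathbf i\,\frac{X^\omega-X^{s_i\omega}}{1-X^{\alpha_i^\vee}},\qquad \pi X^\omega\pi^{-1}=X^{\pi\omega}. \tag{4.3}$$
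Here $\pi$ has length zero, and $\hat W$ acts on $P^\vee$ through $W$. This is Cherednik's double affine Hecke algebra with shift parameter $1$ and Hecke parameter $-1$.

Let $\mathcal P$ be the $\mathbb H$-module induced from the character $T_i\mapsto\mathbf i$ $(i\ge1)$, $X^\omega\mapsto\mathbf i^{-(\omega,2\rho)}$. We use the following standard facts; see [Ch] and [Ma, §§2.7, 4.2, 4.7, 5.5].

**(H1)** The vectors $e^\eta=Y^{-\eta}1$ form a basis, so $\mathcal P=\mathbb Z[\mathbf i][P]$.

**(H2)** Put $J=\sum_{w\in W}(-1)^{\ell(w)}w$ and $\chi_\lambda=J(e^{\lambda+\rho})/J(e^\rho)$. For $i\ge1$,
$$(T_i-\mathbf i)f=\mathbf i\,(1+e^{\alpha_i})\frac{f-s_if}{1-e^{\alpha_i}},\qquad \sum_{w\in W}\mathbf i^{\ell(w)}T_wf=\chi_\rho\,\frac{J(f)}{J(e^\rho)}.$$

**(H3)** Multiplication by a $W$-invariant polynomial commutes with $\mathbb H$. Indeed, invariant polynomials in $X$ are central by (4.3), and Cherednik's duality with the dual root system exchanges $X$ and $Y$.

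**(H4)** Order $P$ by the Bruhat order on the cosets $t_{-\eta}W$. The $X^\omega$ are triangular for this order. If $u$ is shortest in $t_{-\eta}W$, then $T_u1$ is a unit times $e^\eta$, plus lower terms. For dominant $\lambda$ this shortest element is $t_{-\lambda}$, and the weights at most $\lambda$ are those of $V_\lambda$.

Put $\gamma_\omega=\mathbf i^{(\omega,2\rho)}$. Modulo two, $\mathbb H$ is the group algebra of $P^\vee\rtimes\hat W$, in which $X$ and $Y$ commute. Hence, for all $w\in W$,
$$\gamma_\omega X^{w\omega}\equiv1\pmod 2\quad\text{on }\mathcal P.$$
The same congruence holds for $\xi_i=X^{-\alpha_i^\vee}$.

### 4.3. Quadratic forms as exponents

There is a homomorphism $m\mapsto(1+2z)^{m/2}$ from $I(k)$ to the units of $\mathcal W(k)[z,(1+2z)^{-1}]$ with
$$(1+2z)^{\{c\}/2}=1+\{c\}z.$$
This element is a unit because $(1+\{c\}z)(1+\{-c\}z)=1+2z$. The product $(1+\{c\}z)(1+\{c'\}z)$ depends only on $\langle c\rangle+\langle c'\rangle$ and $\langle cc'\rangle$. So the map is well defined by Witt's chain equivalence theorem. Its coefficients are divided power operations on $I(k)$; compare [Ga].

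Let $A$ be an invertible operator on $\mathcal P$ with $A\equiv1\pmod2$. Substituting $z=(A-1)/2$ defines an operator $A^{m/2}$ on $\mathcal P_k=\mathcal W(k)\otimes\mathcal P$. Dividing by $z$ before substituting defines $2(A^{m/2}-1)/(A-1)$. For an odd-dimensional class $\varphi$, put
$$\sigma_i(\varphi)=T_i+\mathbf i\,\xi_i\cdot\frac{2\bigl(\xi_i^{(\varphi-1)/2}-1\bigr)}{\xi_i-1}. \tag{4.4}$$

Identities between these operators can be checked on signs. Suppose all exponents are written as integer combinations of $2$ and of symbols $\{c_1\},\dots,\{c_s\}$. The operators are then images of operators with coefficients in $\mathbb Z[(\mathbb Z/2)^s]$. The characters of this ring are jointly injective, and $\mathcal P$ is free. So it is enough to check each substitution $\langle c_j\rangle=\pm1$.

**Lemma 4.2.** *For $m\in I(k)$ and $\omega\in P^\vee$:*

1. $\sigma_i(\varphi+(\omega,\alpha_i)m)=(\gamma_\omega X^{s_i\omega})^{m/2}\,\sigma_i(\varphi)\,(\gamma_\omega X^\omega)^{-m/2}$;
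2. $\sigma_i(\varphi)\sigma_i(-\varphi)=1$;
3. $\sigma_i(\langle c\rangle)=T_i-\mathbf i+\mathbf i\langle c\rangle$;
4. $\sigma_i(\varphi)1=\mathbf i\,(-1)^{(\varphi-1)/2}$ *for $i\ge1$, where $(-1)^{\{c\}/2}=\langle c\rangle$.*

*Proof.* We may assume that $\varphi$ and $m$ are integers. By (4.3), $\sigma_i(2n+1)=X^{s_i\omega}T_iX^{-\omega}$ whenever $(\omega,\alpha_i)=n$. Also $\sigma_i(\pm1)=T_i^{\pm1}$. This gives (1)–(3). For (4), use $\xi_i1=-1$. ∎

**Lemma 4.3.** *There are unique operators $\sigma_u(\mathbf x)$, for $u\in\hat W$ and marked points $\mathbf x=(x,\phi)$, such that*
$$\sigma_{s_i}(\mathbf x)=\sigma_i(\phi(a_i)),\qquad \sigma_\pi(\mathbf x)=\pi,\qquad \sigma_{uu'}(\mathbf x)=\sigma_u(u'\mathbf x)\,\sigma_{u'}(\mathbf x).$$

*Proof.* By Lemma 4.2(2), only the braid relations need checking. Each involves the classes $\phi(c)$ for the positive roots $c$ of a finite subsystem of rank two. Let $a,b$ be its simple roots, with $a$ short.

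First suppose $\phi(c)=2\lfloor c(p)\rfloor+1$, where $p$ lies in an open alcove of the real plane. This case is essentially in [KW]. Work in the affine Hecke algebra of the subsystem, enlarged by its coweights. Translating $p$ by a coweight $\omega$ multiplies both sides of the relation by $X^{w_0\omega}$ on the left and $X^{-\omega}$ on the right. We may therefore assume that $p$ lies in the image of the fundamental alcove under an element $w$ of the finite Weyl group. Both sides then equal $T_{w_0w}T_w^{-1}$.

In general, use (4.1) to pass from $\phi(a)$ and $\phi(b)$ successively to those of $a+b$, $2a+b$, $3a+b$, $3a+2b$ that are roots. Each step introduces a class $g_j$ of dimension one.

The box $0<a,b<1$ contains $1$, $2$, $4$ or $12$ alcoves, in types $A_1\times A_1$, $A_2$, $B_2$ and $G_2$ respectively. Different alcoves give different signs to the $g_j$. In the first three types every substitution of signs therefore comes from a point $p$, and we are done.

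In type $G_2$, splitting $3a+2b$ as $(a+b)+(2a+b)$ gives $g_3+g_4=g_1+g_1g_3g_4$. Equivalently,
$$(1-g_1g_3)(1-g_1g_4)=0.$$
The translates of this element in the group ring agree up to sign or have disjoint supports, and their coefficients are $\pm1$. So the quotient ring is torsion-free, and only its characters need checking. They give twelve sign patterns for the $g_j$. The twelve alcoves satisfy the same relation, so they realise all of these patterns. ∎

Note that $\sigma_u(\mathbf x)$ involves $\phi(b)$ only for the *inversions* of $u$, which are the affine roots $b>0$ with $ub<0$.

### 4.4. The polynomials

For a marked point $\mathbf x$ put
$$\mathcal E_\eta(\mathbf x)=\sigma_{t_\eta}(\mathbf x)^{-1}1=\sigma_{t_{-\eta}}(\mathbf x+\eta)\,1 .$$
Each $\sigma_i(\varphi)$ is $T_i$ plus a triangular operator. By (H4) and Lemma 4.2(4), $\mathcal E_\eta(\mathbf x)$ is a unit times $e^\eta$, plus lower terms. These polynomials thus form a basis of $\mathcal P_k$. For dominant $\lambda$ the unit is $1$, because $\mathcal E_\lambda(\mathbf x)$ and $e^\lambda=T_{t_\lambda}^{-1}1$ both have the leading term of $T_{t_{-\lambda}}1$.

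The following definition is modelled on the construction of Macdonald polynomials by intertwiners [Ch].

**Definition 4.4.** Let $\lambda$ be dominant. Choose a reduced expression
$$u_\lambda:=w_0t_{-\lambda-\rho}=\pi s_{i_l}\cdots s_{i_1},$$
and put $n_j=-a_{i_j}(s_{i_{j-1}}\cdots s_{i_1}(\lambda+\rho))$. With $\phi(n)$ as in (4.2), define
$$f_\lambda=\pi\,\sigma_{i_l}(-\phi(n_l))\cdots\sigma_{i_1}(-\phi(n_1))\,1,\qquad p_\lambda=\mathbf i^{-\ell(w_0)}\,\frac{J(f_\lambda)}{J(e^\rho)}\in\mathcal P_{\mathbb F}^W .$$

The inversions of $u_\lambda$ are the roots $-\alpha+nd_\alpha$ with $\alpha>0$ and $0<n<(\lambda+\rho,\alpha^\vee)$. Hence every $n_j$ is positive.

The element $u_\lambda$ is shortest in $Wu_\lambda W$, and $T_{u_\lambda}T_{w_0}=Y^{-w_0(\lambda+\rho)}$. So $f_\lambda$ has leading term $\mathbf i^{-\ell(w_0)}e^{w_0(\lambda+\rho)}$, and
$$p_\lambda=\sum_{\nu\le\lambda}A_{\lambda\nu}\chi_\nu,\qquad A_{\lambda\lambda}=1, \tag{4.5}$$
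where $\le$ is the dominance order.

**Example 4.5.** For $\mathfrak{sl}_2$ we have $f_1=T_0^{-1}1$ and $f_2=\pi T_1^{-1}\sigma_0(-\phi(2))1$. Direct calculation gives
$$p_1=\chi_1,\qquad p_2=\chi_2+\{[2]\},\qquad p_3=\chi_3+(\{[2]\}+\{[2][3]\})\chi_1 .$$
Thus $p_1^2=p_2+\langle[2]\rangle$ and $p_1p_2=p_3+\langle[3]/[2]\rangle p_1$. These are the Temperley–Lieb intersection forms.

## 5. Computation of the Intersection Forms

We need a marked point near the origin. Choose algebraically independent series $\zeta_i\in h\mathbb F[[h]]$, and let $\epsilon$ be the resulting generic point over $\mathbb F((h))$. Mark it by
$$\phi(\beta+n)=\phi(n)\quad(n\ne0),\qquad \phi(\beta)=\langle[(\epsilon,\beta)]\rangle. \tag{5.1}$$
Up to a square, $[(\epsilon,\beta)]$ equals $2\log(q^{(\epsilon,\beta)})/(q-q^{-1})$, which is additive in $\beta$. So (4.1) follows from (2.1) when $a,b\in Q$, and by reduction modulo $h$ otherwise.

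Denote this marked point by $\boldsymbol\epsilon$. It satisfies $\phi(\alpha_i)=\langle\zeta_i\rangle$, and each $w\boldsymbol\epsilon$ with $w\in W$ is a marked point of the same kind.

### 5.1. Cancellation of residues

**Proposition 5.1.** *There is a polynomial $\operatorname{Ch}V\in\mathcal P_{\mathbb F}^W$ such that, at every marked point,*
$$\operatorname{Ch}V=\sum_\eta\kappa_\eta(x)\,\mathcal E_\eta(\mathbf x).$$

*Proof.* Call the right side $C(\mathbf x)$.

*Step 1: two transformation rules.* By Lemma 4.2(1), adding $m(\omega,\cdot)$ to the marking has the effect
$$C(\mathbf x)\longmapsto(\gamma_\omega X^\omega)^{m/2}C(\mathbf x). \tag{5.2}$$
Any two markings are related by such changes.

For $w\in W$, let $\tilde\sigma_w$ be $\sigma_w$ divided by its eigenvalue on $1$. By Lemma 4.2(4) and (4.2),
$$\sigma_i(\phi(n))1=\mathbf i\langle[n]\rangle\qquad(i\ge1,\ n\ne0). \tag{5.3}$$
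With (4.1), this shows that the eigenvalues of $\sigma_{s_i}$ at $\mathbf x$ and $\mathbf x+\eta$ differ by the factor $\langle[(x,\alpha_i)][(x+\eta,\alpha_i)]\rangle$. Since $t_{s_i\eta}s_i=s_it_\eta$, the polynomial $\mathcal E_{s_i\eta}(s_i\mathbf x)$ is this factor times $\tilde\sigma_{s_i}(\mathbf x)\mathcal E_\eta(\mathbf x)$. The factor cancels against that of Lemma 3.3, so
$$C(w\mathbf x)=\tilde\sigma_w(\mathbf x)\,C(\mathbf x). \tag{5.4}$$

Now mark the universal point by $\phi(\alpha_i)=\langle\zeta_i\rangle$. We show that the coefficients of $C(\mathbf x)$ are unramified along every prime divisor of $\mathbb A^r$.

*Step 2: divisors that are not walls.* Here the $\zeta_i$ are units. If $b$ is an affine root or a nonzero integer, then $[b]$ is a unit, except along a divisor $z_i\in\{0,\infty\}$. There its valuation has the parity of the coefficient of $\alpha_i$ in $b$.

In either case the right side of (4.1) is unramified whenever $a$, $b$ and $a+b$ are affine roots or nonzero integers. Building up from the simple roots, we find that $\phi$ is unramified on all affine roots. Hence the $\mathcal E_\eta$ are unramified, and Lemma 3.1 applies.

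*Step 3: walls.* Work over the completion at the wall $q^{a(x)}=\varepsilon$, with $a$ positive. Call a marking *adapted* if $\phi(a)=\langle h\rangle$ and, for $b\notin\mathbb Za$, the class $\phi(b)$ is unramified and depends only on $b$ modulo $\mathbb Za$.

To construct an adapted marking, choose a complement to $\mathbb Za$ in $\hat Q$ that contains $1$. Solve (4.1) on this complement over the residue field, extend periodically off $\mathbb Za$, and put $\phi(ja)=\langle jh\rangle$. Equation (4.1) then follows from (2.1) and the congruences
$$[b+ja]\equiv\varepsilon^j[b]\pmod h,\qquad [ja]\equiv\varepsilon^jjh\pmod{h^2}.$$

Our marking differs from an adapted one by an unramified class on each $\alpha_j$. This is clear unless $a=\alpha_j$. In that case the wall is $\zeta_j=0$, since $z_j=-1$ lies outside $\mathbb A^r$, and $\langle\zeta_j\rangle=\langle h\rangle$. By (5.2) we may assume that the marking is adapted.

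Choose $w\in W$ taking the linear part of $a$ to a simple root. Neither $a$ nor $-a$ is an inversion of $w$, so $\tilde\sigma_w^{\pm1}$ are unramified. By (5.4) we may assume that $a=\alpha_i-nd$ with $n\le0$.

Use the notation (3.2). Since $t_\eta a=\alpha_i-Nd$, the root $a$ is an inversion of $t_\eta$ exactly when $N>0$. So $\mathcal E_\eta$ is unramified when $N\le0$.

For $N>0$, write $t_\eta=u_1s_ju_2$, with lengths adding and $u_2a=a_j$. Then $u_1u_2=t_\eta s_a=s_it_{\eta'}$. The operators $\sigma_{u_2}(\mathbf x)$ and $\sigma_{u_1}(s_ju_2\mathbf x)$ are unramified. By adaptedness, the latter equals $\sigma_{u_1}(u_2\mathbf x)$.

Lemma 4.2(3) now shows that, modulo unramified polynomials,
$$\mathcal E_\eta\equiv-\mathbf i\langle h\rangle\,\sigma_{s_it_{\eta'}}(\mathbf x)^{-1}1=-\mathbf i\langle h\rangle\,\sigma_{t_{\eta'}}(\mathbf x)^{-1}\sigma_i(\phi(Nd))1=\langle h[Nd]\rangle\mathcal E_{\eta'}.$$
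Here we used $\phi(a-Nd)=-\phi(Nd)$ and (5.3). With $c=\langle h[Nd]\rangle$, we have
$$\kappa_\eta\mathcal E_\eta+\kappa_{\eta'}\mathcal E_{\eta'}=\kappa_\eta(\mathcal E_\eta-c\,\mathcal E_{\eta'})+(\kappa_{\eta'}+c\,\kappa_\eta)\mathcal E_{\eta'}.$$
This is unramified by Lemma 3.2, as are the terms with $N=0$.

*Step 4: invariance.* By Milnor's sequence, $C(\mathbf x)$ is a constant $C\in\mathcal P_{\mathbb F}$. Extending scalars gives $C(\boldsymbol\epsilon)=C(s_i\boldsymbol\epsilon)=C$. Then (5.4) and Lemma 4.2(3) give $(T_i-\mathbf i)C=0$. As $1+e^{\alpha_i}$ is not a zero divisor, (H2) shows that $C$ is $W$-invariant.

By (H3), the operator $(\gamma_\omega X^\omega-1)/2$ kills every orbit sum. So (5.2) fixes $C$, and $C(\mathbf x)=C$ for every marking. ∎

### 5.2. The character formula

**Theorem 5.2.** *Let $\mathfrak g$ be any simple Lie algebra. For all dominant weights $\lambda_1,\dots,\lambda_s$,*
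$$p_{\lambda_1}\cdots p_{\lambda_s}=\sum_\nu\kappa^\nu_{\lambda_1,\dots,\lambda_s}\,p_\nu .$$
*In particular, let $c^\nu_{\lambda\mu}$ be the tensor product multiplicities and let $A$ be the unitriangular matrix (4.5). The intersection form on $\operatorname{Hom}(V_\nu,V_\lambda\otimes V_\mu)$ is, up to isometry, the unique nondegenerate form over $\mathbb Q(\delta)$ of dimension $c^\nu_{\lambda\mu}$ and class*
$$\sum_{\lambda',\mu',\nu'}A_{\lambda\lambda'}\,A_{\mu\mu'}\,c^{\nu'}_{\lambda'\mu'}\,(A^{-1})_{\nu'\nu}.$$

*Proof.* Apply Section 2.3 at $x=\epsilon$, so that $x_0=0$. The composition factors of $M(\eta)$ have the form $L(w\eta)$. By (2.4) and unitriangularity, the $\mathsf M_\eta$ form a basis of $\mathcal M$, and
$$\operatorname{ch}V_\lambda=\mathsf M_{\lambda+\rho}+\sum_{w\ne1}b_w\mathsf M_{w(\lambda+\rho)} \tag{5.5}$$
for some classes $b_w$.

Write $\mathcal E_\eta=\mathcal E_\eta(\boldsymbol\epsilon)$. Apply $\sigma_{t_\eta}(\boldsymbol\epsilon)^{-1}$ to Proposition 5.1 at $\boldsymbol\epsilon+\eta$. By (H3),
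$$\operatorname{Ch}V\cdot\mathcal E_\eta=\sum_{\eta'}\kappa_{\eta'}(\epsilon+\eta)\,\mathcal E_{\eta+\eta'}. \tag{5.6}$$
So the isomorphism $\mathcal M[\mathbf i]\to\mathcal P_{\mathbb F((h))}$ given by $\mathsf M_\eta\mapsto\mathcal E_\eta$ turns $V*$ into multiplication by $\operatorname{Ch}V$. Associativity of the tensor product gives
$$\operatorname{Ch}V_{\lambda_1}\cdots\operatorname{Ch}V_{\lambda_s}=\sum_\nu\kappa^\nu_{\lambda_1,\dots,\lambda_s}\operatorname{Ch}V_\nu.$$
It remains to prove that $\operatorname{Ch}V_\lambda=p_\lambda$. By Section 4.4, each is $\chi_\lambda$ plus lower characters. In particular both families are bases of the invariant polynomials.

Let $S_\lambda$ be the span of the $\mathcal E_\eta$ with $\eta\in W(\lambda+\rho)$. By (5.1), $f_\lambda=\sigma_{u_\lambda}(w\boldsymbol\epsilon+\lambda+\rho)1$ for every $w\in W$. Up to units, the polynomials spanning $S_\lambda$ are therefore the $\sigma_w(w^{-1}\boldsymbol\epsilon)f_\lambda$.

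By Lemma 4.2(3), each $\sigma_w(w^{-1}\boldsymbol\epsilon)$ lies in the finite Hecke algebra and equals $T_w$ plus shorter terms. Hence $S_\lambda$ contains every $T_wf_\lambda$, and (H2) gives
$$\chi_\rho\,p_\lambda\in S_\lambda. \tag{5.7}$$
Let $B$ be the image of $\operatorname{ch}V_0$ under the isomorphism above. By (5.5),
$$B\operatorname{Ch}V_\lambda\in S_\lambda. \tag{5.8}$$

We claim that $B=\chi_\rho$. Both lie in $S_0$ and contain $\mathcal E_\rho$ with coefficient one, so their difference is $Z=\sum_{w\ne1}z_w\mathcal E_{w\rho}$. By (5.7) and (5.8), the product of $Z$ with any invariant polynomial involves $\mathcal E_\eta$ only for regular $\eta$.

Suppose $Z\ne0$, and choose $w\rho$ maximal in the dominance order subject to $z_w\ne0$. Since $w\rho$ is not dominant, there is a dominant $\mu$ for which $w\rho+\mu$ is not regular. But by (5.6), the coefficient of $\mathcal E_{w\rho+\mu}$ in $Z\operatorname{Ch}V_\mu$ is $z_w$. This contradiction proves the claim.

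Finally write $\operatorname{Ch}V_\lambda=p_\lambda+\sum_{\nu<\lambda}y_\nu p_\nu$ and multiply by $\chi_\rho$. The sum of the spaces $S_\nu$ is direct, so (5.7) and (5.8) give $y_\nu\chi_\rho p_\nu=0$. Taking leading coefficients gives $y_\nu=0$. ∎

### 5.3. Products of quantum integers

We first identify the case conjectured by Elias.

**Corollary 5.3.** *Let $\mu$ be minuscule and $\eta\in W\mu$, and suppose that $\lambda$ and $\lambda+\eta$ are dominant. The coefficient of $p_{\lambda+\eta}$ in $p_\mu p_\lambda$ is*
$$\Bigl\langle\prod_{\alpha>0,\ (\eta,\alpha)<0}\frac{[(\lambda+\rho,\alpha)]}{[(\lambda+\eta+\rho,\alpha)]}\Bigr\rangle .$$

*Proof.* By Theorem 5.2 and (5.5), we want the coefficient of $\mathsf M_{\lambda+\eta+\rho}$ in $V_\mu*\operatorname{ch}V_\lambda$. Adding a weight of $V_\mu$ to $w(\lambda+\rho)$ gives a strictly dominant weight only if $w=1$. So the coefficient is $\kappa_\eta(\epsilon+\lambda+\rho)$. Starting from $\kappa_\mu=1$, apply Lemma 3.3 repeatedly, and reduce the resulting product modulo $h$. ∎

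**Corollary 5.4.** *Let $H$ be the form on any multiplicity space, for instance an intersection form or a cell form.*

1. *There are diagonal forms $D,D'$ with round entries such that $H\perp D\cong D'$ over $\mathbb Q(\delta)$.*
2. *Let $\delta=2\cos\pi\theta$ be transcendental, with $0<\theta<1$. The signature of $H$ is given by Theorem 5.2 with $\phi(n)$ replaced by $2\lfloor n\theta\rfloor+1$ in Definition 4.4.*

*Proof.* Let $\Lambda\subseteq\mathcal W(\mathbb F)$ be the subring generated by the $\langle[n]\rangle$. The entries of $A$, and so those of $A^{-1}$, lie in $\Lambda[\mathbf i]$. Hence the class of $H$ lies in $\Lambda[\mathbf i]\cap\mathcal W(\mathbb F)=\Lambda$. Adding hyperbolic planes gives (1).

For (2), the signature is a ring homomorphism, and $[j]$ has sign $(-1)^{\lfloor j\theta\rfloor}$. So the class (4.2) has signature $2\lfloor n\theta\rfloor+1$. ∎

The summand $D$ is needed already for the adjoint module of $\mathfrak{sl}_3$.

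**Proposition 5.5.** *Let $\mathfrak g=\mathfrak{sl}_3$ and $\lambda=2\varpi_1+4\varpi_2$. Over $\mathbb Q(\delta)$, the two-dimensional intersection form on $\operatorname{Hom}(V_\lambda,V_\rho\otimes V_\lambda)$ has no vector of round norm.*

*Proof.* Corollary 5.3 gives $p_\rho=p_{\varpi_2}p_{\varpi_1}-\langle[3]\rangle$. Applying it twice more, we obtain
$$\kappa^\lambda_{\rho,\lambda}=\langle[3][4][8][9]\rangle+\langle[2][3][5][6]\rangle+\langle[4][5][7][8]\rangle-\langle[3]\rangle .$$
Take $\delta=2\cos\pi\theta$ transcendental. The signature is $2$ for $0<\theta<1/9$, and for $\theta$ near $0.15$, $0.37$, $0.38$ and $0.42$. It is $-2$ for $\theta$ near $0.45$.

Suppose that some vector has norm $\pm\prod[n]^{e_n}$. This norm is positive for $0<\theta<1/9$, so the sign is $+$. Also $e_n$ is even for $n\ge10$, since the largest exception would cause a change of sign at $1/n$.

Positivity near $0.15$ makes $e_7+e_8+e_9$ even. Comparing $0.37$ with $0.38$ makes $e_8$ even. Comparing $0.42$ with $0.45$ makes $e_7+e_9$ odd. These three conditions are incompatible. ∎
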